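# The Grothendieck group of a cluster category by dévissage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barot, Kussin and Lenzing proved, for three classes of algebras, that the Grothendieck group of the cluster category is presented by the triangles induced from the derived category, for any admissible triangulated structure. We give a one-page proof covering all hereditary and all canonical algebras. Every morphism out of a simple object or a line bundle lifts to the derived category, and one application of the octahedral axiom does the rest.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $\mathcal H$ be one of the following hereditary abelian categories:

- $\operatorname{mod}A$, for a finite-dimensional hereditary $k$-algebra $A$;
- $\operatorname{coh}\mathbb X$, for a weighted projective line $\mathbb X$;
- a tube, that is, the finite-dimensional nilpotent representations of an oriented cycle.

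Every canonical algebra, in particular every tubular one, is derived equivalent to some $\operatorname{coh}\mathbb X$ with the same weights [GL]. So canonical algebras fall under the second case.

Put $\mathcal D=D^b(\mathcal H)$, with suspension $\Sigma$ and Auslander–Reiten translation $\tau$. Let $\Phi$ be the automorphism of $K_0(\mathcal D)$ induced by $\tau$, and put $F=\tau^{-1}\Sigma$. The *cluster category* $\mathcal C$ of [BMRRT] has the same objects as $\mathcal D$, and
$$\mathcal C(X,Y)=\bigoplus_{i\in\mathbb Z}\mathcal D(X,F^iY),\qquad (gf)_n=\sum_{i+j=n}F^i(g_j)\,f_i .$$
The projection $\pi:\mathcal D\to\mathcal C$ is the inclusion of the morphisms of degree $0$.

A triangulated structure $\mathcal S$ on $\mathcal C$ is *admissible* if $\pi$ is a triangle functor. We then write $\Sigma$ for both suspensions. Let $\overline K_0(\mathcal C)$ be the abelian group generated by the isomorphism classes of objects of $\mathcal C$, with a relation $[Y]=[X]+[Z]$ for each triangle $X\to Y\to Z\to\Sigma X$ **of $\mathcal D$**. Imposing this relation for all triangles of $\mathcal S$ gives the quotient $K_0(\mathcal C_{\mathcal S})$.

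**Theorem.** *For every admissible triangulated structure $\mathcal S$, the natural map $\overline K_0(\mathcal C)\to K_0(\mathcal C_{\mathcal S})$ is an isomorphism.*

**Corollary.** *For every admissible $\mathcal S$ we have $K_0(\mathcal C_{\mathcal S})\cong\operatorname{Coker}(1+\Phi)$. In particular:*

1. *For a weighted projective line with exactly $r$ even weights, this group is $\mathbb Z^r$ if $r\ge1$, and $(\mathbb Z/2)^2$ if $r=0$.*
2. *For a tube of rank $q$, it is $\mathbb Z$ if $q$ is even, and $\mathbb Z/2$ if $q$ is odd.*

### Previous results

Barot, Kussin and Lenzing [BKL1] computed $\overline K_0(\mathcal C)$. Their main result, Theorem 1.2, is the Theorem above for canonical algebras with an even weight, for tubular algebras, and for representation-finite hereditary algebras. When all weights are odd, their Theorem 1.3 says that $K_0(\mathcal C_{\mathcal S})$ is a non-zero quotient of $(\mathbb Z/2)^2$. They also treat tubes, with a restriction on $\mathcal S$ in odd rank. Their method is to compute $\overline K_0(\mathcal C)$ first and then to construct, case by case, enough additive functions from periodic objects.

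Three other approaches are available.

- **Enhancements.** Palu [P2, Theorem 16] proved the Theorem for all hereditary algebras when $\mathcal S$ is the structure constructed by Keller [K]. He uses a Frobenius model, a localization sequence and a t-structure. Tabuada [T] obtained a general cokernel formula for dg orbit categories through homotopy $K$-theory.
- **The index.** Building on Palu's index [P1], Fedele [F] and Chen, Li, Zhang and Zhao [CLZZ, §4] present $K_0$ in terms of a cluster-tilting subcategory, with no enhancement. The proof in [CLZZ] is the most elementary of these that I know. To deduce the Theorem this way, one needs a cluster-tilting subcategory, a proof that the index is well defined, a horseshoe lemma, control of the non-additivity of the index, and a comparison of the resulting relations with those of $\overline K_0(\mathcal C)$.
- **Finite type.** Xiao and Zhu [XZ] showed that in finite type the Auslander–Reiten triangles generate all relations. Among our cases, this applies only to Dynkin quivers.

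### What is new

The contribution is the proof in Section 3. It verifies directly that the relation given by any triangle of $\mathcal S$ already holds in $\overline K_0(\mathcal C)$. It computes neither group, and it does not distinguish Dynkin types, representation types or parities of weights. It uses no enhancement, cluster-tilting object, index or Calabi–Yau property. In fact it uses no result about $\mathcal C$ beyond the definition.

The Theorem and Corollary contain Theorems 1.2 and 1.3 of [BKL1]. They also cover, for every admissible structure, the odd weights and odd tubes left undecided there. I do not claim that these extra cases are beyond the reach of the later methods listed above.

Two ingredients have precedents. Making a morphism homogeneous by a unipotent automorphism appears in [BKL2, §5], for irreducible monomorphisms in tubes, and in [AO]. Reducing additivity to special triangles by the octahedral axiom is a familiar device, used in [P1, Proposition 2.2] and [CLZZ, §4]. The point here is that it suffices to lift morphisms out of a set of generators, and that these always lift.

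## 2. Standard facts about $\mathcal H$

We use the following facts. See [H, Chapter I] for modules, and [GL, §§1–2] or [CK] for sheaves and tubes.

**(A)** The category $\mathcal D$ is Krull–Schmidt. Its indecomposable objects are the $\Sigma^nM$ with $M\in\mathcal H$ indecomposable, and we call $n$ the *level* of $\Sigma^nM$. For $M,N\in\mathcal H$, the group $\mathcal D(M,\Sigma^nN)=\operatorname{Ext}^n(M,N)$ vanishes unless $n\in\{0,1\}$.

**(B)** If $M\in\mathcal H$ is indecomposable, then $\tau^{-1}M\in\mathcal H$, except when $\mathcal H=\operatorname{mod}A$ and $M$ is injective. In that case $\tau^{-1}M\in\Sigma\mathcal H$. Hence $F$ strictly increases the level.

**(C)** Every object of $\operatorname{coh}\mathbb X$ is the direct sum of a vector bundle and a sheaf of finite length, and $\tau^{\pm1}$ preserves both classes. Every vector bundle has a finite filtration whose factors are line bundles. If $L$ is a line bundle, then every non-zero map from $L$ to a vector bundle is a monomorphism, and $\operatorname{Ext}^1(L,T)=0$ for $T$ of finite length.

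Call $E\in\mathcal H$ *elementary* if it is simple, or if $\mathcal H=\operatorname{coh}\mathbb X$ and $E$ is a line bundle. By composition series and (C), every object of $\mathcal H$ has a finite filtration with elementary factors. So every object of $\mathcal D$ is built from elementary objects by finitely many shifts and extensions.

## 3. Proof of the Theorem

**Lemma.** *Let $E$ be elementary. Every morphism $f:E\to Y$ in $\mathcal C$ has the form $v\circ\pi(g)$, where $g:E\to Y'$ is a morphism of $\mathcal D$ and $v:Y'\to Y$ is an isomorphism of $\mathcal C$.*

*Proof.* Decompose $Y=\bigoplus_\alpha Y_\alpha$ in $\mathcal D$. If each component $E\to Y_\alpha$ of $f$ factors as $v_\alpha\pi(g_\alpha)$, take $v=\bigoplus_\alpha v_\alpha$ and $g=(g_\alpha)_\alpha$. So we may assume that $Y$ is indecomposable, and also that $f\ne0$.

The identity of $F^iY$ defines an isomorphism $F^iY\to Y$ of degree $i$ in $\mathcal C$. Replacing $Y$ by a suitable $F^iY$, we may therefore assume that the non-zero component of $f$ of lowest degree is $f_0$. If $f=f_0$, we are done.

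Otherwise, let $j>0$ be any index with $f_j\neq0$. By (A), both $Y$ and $F^jY$ have level $0$ or $1$. By (B), this forces $j=1$ and $Y,\ \tau^{-1}Y\in\mathcal H$. Thus
$$f=f_0+f_1,\qquad 0\ne f_0\in\operatorname{Hom}(E,Y),\qquad 0\ne f_1\in\operatorname{Ext}^1(E,\tau^{-1}Y).$$

The map $f_0$ is a monomorphism. This is clear if $E$ is simple. If $E$ is a line bundle, it follows from (C): since $f_1\ne0$, the indecomposable sheaf $Y$ is not of finite length, so it is a vector bundle.

As $\operatorname{Ext}^2$ vanishes, restriction along the monomorphism $f_0$ is a surjection
$$\operatorname{Ext}^1(Y,\tau^{-1}Y)\longrightarrow\operatorname{Ext}^1(E,\tau^{-1}Y).$$
Hence $f_1=uf_0$ for some $u\in\mathcal D(Y,FY)$, and in $\mathcal C$ we have
$$f=(1+u)\circ\pi(f_0).$$
Finally, $u^2\in\mathcal D(Y,F^2Y)=0$ by (A) and (B), so $1+u$ is invertible. ∎

*Proof of the Theorem.* Take cones in $\mathcal C_{\mathcal S}$ and classes in $\overline K_0(\mathcal C)$. We must show that
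$$[\operatorname{cone}f]=[Y]-[X]\tag{$*$}$$
for every morphism $f:X\to Y$ of $\mathcal C$. Call $X$ *good* if $(*)$ holds for every morphism of $\mathcal C$ with source $X$.

*Elementary objects are good.* By admissibility, the cone of $\pi(g)$ is isomorphic to the cone of $g$ formed in $\mathcal D$. So $(*)$ holds for $\pi(g)$ by the definition of $\overline K_0(\mathcal C)$. Composing with an isomorphism changes neither side of $(*)$, so the Lemma gives the claim.

*Shifts of good objects are good.* The triangle $W\to0\to\Sigma W\to\Sigma W$ of $\mathcal D$ gives $[\Sigma W]=-[W]$ for every object $W$. Also $\operatorname{cone}(\Sigma f)\cong\Sigma\operatorname{cone}f$. So $(*)$ holds for $f$ if and only if it holds for $\Sigma f$.

*Extensions of good objects are good.* Let $X'\xrightarrow{a}X\to X''\to\Sigma X'$ be a triangle of $\mathcal D$ with $X'$ and $X''$ good, and let $f:X\to Y$ be a morphism of $\mathcal C$. The octahedral axiom for the composite $f\circ\pi(a)$ gives a triangle
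$$X''\longrightarrow\operatorname{cone}(f\circ\pi(a))\longrightarrow\operatorname{cone}f\longrightarrow\Sigma X''$$
of $\mathcal S$. Using first that $X''$ is good and then that $X'$ is good, we get
$$[\operatorname{cone}f]=[\operatorname{cone}(f\circ\pi(a))]-[X'']=[Y]-[X']-[X'']=[Y]-[X].$$

Every object is built in $\mathcal D$ from elementary objects by shifts and extensions. Hence every object is good. ∎

**Remark.** For $\mathcal H=\operatorname{mod}A$, one may use the projective modules as generators instead of the simple ones. Then $\operatorname{Ext}^1(E,-)=0$, so the case $f_1\ne0$ of the Lemma never occurs.

## 4. Proof of the Corollary

The Theorem is now proved, and it remains to compute $\overline K_0(\mathcal C)$. The answer is due to [BKL1]. We include the computation so that nothing here depends on that paper.

**The cokernel formula.** The functor $F$ acts on $K_0(\mathcal D)$ as $-\Phi^{-1}$. So $\operatorname{Coker}(1+\Phi)$ is the quotient of $K_0(\mathcal D)$ by the relations $[X]=[FX]$. By definition, $\overline K_0(\mathcal C)$ is the quotient of $K_0(\mathcal D)$ by the relations $[X]=[Y]$ for $X\cong Y$ in $\mathcal C$. The first relations are among the second. We show that they imply the second.

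If $X$ is indecomposable in $\mathcal D$, then (A) and (B) give
$$\mathcal C(X,X)=\mathcal D(X,X)\oplus\mathcal D(X,FX),$$
where the second summand is an ideal of square zero. So $\mathcal C(X,X)$ is local. Decompositions into objects with local endomorphism rings are unique, so it suffices to consider an isomorphism $f:X\to Y$ in $\mathcal C$ between indecomposable objects of $\mathcal D$.

Let $g$ be its inverse. Then $1_X=\sum_iF^i(g_{-i})f_i$ in the local ring $\mathcal D(X,X)$, so some summand is invertible. The corresponding $f_i:X\to F^iY$ is a split monomorphism between indecomposables, hence an isomorphism in $\mathcal D$. Thus $[X]=[Y]$ in $\operatorname{Coker}(1+\Phi)$, as required.

**Weighted projective lines.** Let the weights be $p_1,\dots,p_t$. We use the standard description of $K_0(\operatorname{coh}\mathbb X)$ from [GL, L]. It is generated by the class $a$ of the structure sheaf, the class $s$ of an ordinary simple sheaf, and the classes $s_{i,j}$ of the exceptional simple sheaves, for $1\le i\le t$ and $j\in\mathbb Z/p_i$. The defining relations are $\sum_js_{i,j}=s$ for each $i$, and
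$$\Phi s=s,\qquad \Phi s_{i,j}=s_{i,j+1},\qquad \Phi a=a+(t-2)s-\sum_is_{i,0}.$$

Put $s_i=s_{i,0}$. In the cokernel of $1+\Phi$ we have $s_{i,j}=(-1)^js_i$ for $0\le j<p_i$. This leaves the generators $a,s,s_1,\dots,s_t$ and the defining relations
$$2s=0,\qquad 2a=\sum_is_i-(t-2)s,\qquad s=\begin{cases}s_i&\text{if }p_i\text{ is odd},\\0&\text{if }p_i\text{ is even}.\end{cases}$$
The remaining relation $s_{i,p_i-1}+s_{i,0}=0$ is trivial for even $p_i$, and follows from these for odd $p_i$.

If all weights are odd, then every $s_i$ equals $s$, and the relations reduce to $2a=2s=0$. The group is $(\mathbb Z/2)^2$.

If exactly $p_1,\dots,p_r$ are even and $r\ge1$, then $s=0$ and $s_i=0$ for $i>r$. The only relation left is $2a=s_1+\dots+s_r$. The group is free on $a,s_2,\dots,s_r$.

**Tubes.** For a tube of rank $q$, the group $K_0(\mathcal D)$ is free on the $q$ simple objects, and $\Phi$ permutes them cyclically. So the cokernel has one generator $s$ and one relation $s=(-1)^qs$. ∎
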